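\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\K{\mathbb K}\def\M{\mathbb M}\def\U{\mathbb U}

\title{On the nature of walks with arbitrary steps avoiding a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generating series of weighted walks in the three quarter plane with an arbitrary finite step set. This covers all non-convex cones with rational sides. When one coordinate can both increase and decrease by at least two, we prove that the series is differentially transcendental in each of its three variables, under a branching condition that holds for generic weights. For all other nonsingular models with a large step, and for all weights, we prove that an infinite orbit forces differential transcendence in the space variables, and we decide which models with a finite orbit are D-finite in these variables.
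\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns walks in the three quarter plane
$$\mathcal C=\{(i,j)\in\Z^2: i\geq 0\text{ or }j\geq 0\}.$$
A \emph{model} is a finite set $\mathcal S\subset\Z^2$ of steps, of any size, with positive weights $d_{i,j}$ of sum $1$. Let $c_{i,j}(n)$ be the total weight of the $n$-step walks from $(0,0)$ to $(i,j)$ whose vertices all lie in $\mathcal C$, and set
$$C(x,y;t)=\sum_{n\geq0}\sum_{(i,j)\in\mathcal C}c_{i,j}(n)x^iy^jt^n,\qquad S(x,y)=\sum_{(i,j)\in\mathcal S}d_{i,j}x^iy^j .$$
A series is \emph{D-finite} (resp.\ \emph{D-algebraic}) in one of its variables if it satisfies a nontrivial linear (resp.\ algebraic) differential equation in that variable with rational coefficients. It is \emph{D-transcendental} in that variable if it is not D-algebraic in it.

\medskip
\noindent\textbf{Context.}
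For small steps, that is $\mathcal S\subset\{0,\pm1\}^2$, the nature of quadrant walks is well understood \cite{BMM,KR,DHRS,BBMR,DER}. The study of $\mathcal C$ began with \cite{BM16} and continued in \cite{RT,Mus,BMW,BM21}. Dreyfus and Trotignon \cite{DT} settled four symmetric models and conjectured that a nonsingular small step model has the same nature in the two cones. Elvey Price \cite{EP} proved this for the variables $x$ and $y$.

As observed in \cite{DT}, general cones require large steps. A linear map sends any non-convex cone with rational sides to $\mathcal C$, but it enlarges the steps. The kernel curve may then have any genus, and the group of the walk disappears. For the quadrant, Bostan, Bousquet-M\'elou and Melczer \cite{BBMM} replaced the group by an \emph{orbit} and solved many models whose orbit is finite. Bonnet and Hardouin \cite{BH} gave this orbit a Galois structure. We know of no published classification result for large steps in $\mathcal C$.

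\medskip
\noindent\textbf{Method and main results.}
We assume that $\mathcal S$ lies in no half-plane bounded by a line through the origin. After a rescaling, the abscissas of the steps are coprime, and so are the ordinates. Let $-m_1,M_1$ be the extreme abscissas and $-m_2,M_2$ the extreme ordinates. We call the model \emph{skip-free} if
$$\min(m_1,M_1)=\min(m_2,M_2)=1 .$$
A skip-free model has \emph{small backward steps} ($m_1=m_2=1$), or \emph{small forward steps} ($M_1=M_2=1$), or neither, in which case we call it \emph{mixed}. A rational function $g$ \emph{splits} if, on the curve $tS(x,y)=1$, we have $dg/g=\alpha(x,t)\,dx+\beta(y,t)\,dy$ with $\alpha,\beta$ rational.

\begin{thmintro}
Assume that the model has at least one large step.
\begin{enumerate}
\item If $m_2,M_2\geq2$ and the branching condition {\rm (A3)} holds, then $C$ is D-transcendental in each of $x$, $y$ and $t$. The same is true with the two coordinates exchanged.
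\item If the model is skip-free and its orbit is infinite, then $C$ is D-transcendental in $x$ and in $y$.
\item Let the model be skip-free with a finite orbit. Assume that it has small backward steps, or small forward steps, or that $\partial S/\partial x$ splits. Then, for all but finitely many $t\in(0,1)$, the function $C(x,y;t)$ is D-finite in $x$ and in $y$.
\item If the model is mixed, its orbit is finite and $\partial S/\partial x$ does not split, then, for all but countably many $t\in(0,1)$, the function $C(x,y;t)$ is D-finite neither in $x$ nor in $y$.
\end{enumerate}
In {\rm(1)} and {\rm(2)}, D-transcendence in $x$ and $y$ also holds for all but countably many fixed $t\in(0,1)$.
\end{thmintro}

Condition (A3) is stated in Section \ref{sec:A3}. It holds for generic weights on every step set. It holds for all weights if $m_2=M_2=2$, or if the model comes from a small step walk in another cone. Under (A3), the theorem and \cite{EP} thus decide D-finiteness in the space variables for every nonsingular model.

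We draw two consequences in Section \ref{sec:ex}. First, a small step walk in a non-convex rational cone is D-transcendental as soon as the slope of one side avoids a finite set. For the simple walk this set is exactly $\{0,\pm1,\infty\}$. Second, the conjecture of \cite{DT} does not extend to large steps.

Three questions are left open: whether (A3) can be dropped in (1), whether the series in (4) can be D-algebraic, and the dependence on $t$ in (2)--(4).

As in \cite{RT,DT,EP}, we begin by cutting the cone. We do not uniformize the kernel curve. Instead we continue a few boundary series along three explicit loops. In case (1), a product of these loops multiplies one function by a nonconstant cross-ratio, and a linearization shows that no algebraic differential equation allows this. In case (2), a differential equation would produce vector fields invariant under the orbit. These would make the kernel curve a correspondence between orbifolds, which is too rigid to vary with $t$.

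Several ideas come from other subjects. The linearization is in the spirit of \cite{PZ}. The vector fields are an elementary substitute for the groupoids of \cite{Cas}. One step is Dietzmann's classical lemma, applied to bounded automorphisms of graphs as in \cite{Tro}. The rigidity argument follows \cite{Moc}.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec1} introduces the kernel, the functional equations and the orbit. Section \ref{sec2} describes the three loops. Section \ref{sec3} proves (1) and (2). Section \ref{sec4} proves (3) and (4) and gives the examples.

\section{Kernel and functional equations}\label{sec1}

\subsection{Weighted walks}
We make two assumptions throughout.
\begin{itemize}
\item[\textbf{(A1)}] No closed half-plane bounded by a line through the origin contains $\mathcal S$.
\item[\textbf{(A2)}] The abscissas of the steps are coprime, and so are their ordinates.
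\end{itemize}
Assumption (A2) costs nothing, since dividing a coordinate by a positive integer preserves the cone. We write $m=m_2$ and $M=M_2$. Every statement has a counterpart with the coordinates exchanged. Subscripts in $S_x,K_y,\dots$ denote partial derivatives.

\subsection{Kernel of the walk}
The kernel is $K(x,y)=1-tS(x,y)$. By (A1), the function $S(e^u,e^v)$ is strictly convex and proper on $\R^2$. For $\xi>0$, the minimum $\varphi(\xi)$ of $S(\xi,\cdot)$ on $\R_{>0}$ is therefore attained at a single point $\eta(\xi)$, and both $\varphi$ and $\eta$ are analytic.

For $0<t<1$, the set $\Delta_t=\{(\xi,\eta)\in\R_{>0}^2:tS(\xi,\eta)<1\}$ is a neighborhood of $(1,1)$. It is bounded and convex in logarithmic coordinates, and we call its boundary the \emph{oval}. Let $(x_-,x_+)$ and $(y_-,y_+)$ be the projections of $\Delta_t$. The points $x_\pm$ are the two solutions of $t\varphi=1$, and $\varphi'(x_\pm)\neq0$. They are strictly monotone in $t$, and $x_+/x_-\to\infty$ as $t\to0$.

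\begin{lem}\label{lem:roots}
Let $\xi>0$ and $s\geq\varphi(\xi)$. Let $\eta_-\leq\eta_+$ be the positive roots of $S(\xi,y)=s$. They are simple if $s>\varphi(\xi)$, and they form a root of multiplicity two otherwise. There are $m-1$ other roots in $0<|y|<\eta_-$ and $M-1$ other roots in $|y|>\eta_+$.

If $s>\varphi(\xi)$ and $|x|=\xi$, then $y^m(S(x,y)-s)$ has $m$ roots in $|y|\leq\eta_-$ and none in $\eta_-<|y|<\eta_+$.
\end{lem}

\begin{proof}
The multiplicities come from strict convexity. If $|x|=\xi$ and $\eta_-<|y|<\eta_+$, then $|S(x,y)|<s$, so Rouch\'e's theorem gives the last assertion. If $S(\xi,y)=s$ and $|y|=\eta_\pm$, then equality holds in the triangle inequality. Hence $y^j>0$ for every ordinate $j$ of a step, and $y>0$ by (A2). The case $s=\varphi(\xi)$ follows by continuity.
\end{proof}

For $s=1/t$ we write $\eta_\pm(\xi)$ for these roots. A small loop around $x_-$ or $x_+$ exchanges them, because $\varphi'(x_\pm)\neq0$.

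\subsection{Functional equations}
Let $H$ count the walks that leave $\mathcal C$ at their last step and not before. It is a power series in $1/x$, $1/y$ and $t$, and adding one step to a walk gives
\begin{equation}\label{eq:KC}
KC=1-H .
\end{equation}
A walk that exits at an ordinate $j<-m$ comes from a point of negative ordinate, hence of nonnegative abscissa. Collecting in $A$ the terms of ordinate at least $-m$, we get
$$H=A+B,\qquad A=\sum_{j=-m}^{-1}A_j(x)\,y^j,\qquad B=\sum_{i=-m_1}^{-1}B_i(y)\,x^i .$$
Write $C=C^++C^-$, where $C^+$ collects the terms of nonnegative ordinate. The series $C^-$ contains no negative power of $x$. By \eqref{eq:KC} we may define
\begin{equation}\label{eq:N}
N:=A+KC^+=1-B-KC^- .
\end{equation}
Comparing the two expressions, we see that $N=\sum_{j=-m}^{M-1}N_j(x)y^j$ and that the exponents of $x$ in $N$ are at least $-m_1$.

\begin{lem}\label{lem:conv}
Let $0<|t|<1$, and take $x_\pm,y_-$ at $|t|$.
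\begin{enumerate}
\item The $A_j$ are holomorphic for $|x|>x_-$, and the $B_i$ for $|y|>y_-$. The $N_j$ are holomorphic for $0<|x|<x_+$, with at most a pole at $0$. All are jointly holomorphic with $t$.
\item On the curve $K=0$, we have $N=A$ near $\{|x|=1,\ |y|\leq1\}$ and $N=1-B$ near $\{|x|\leq1,\ |y|\geq1\}$.
\item For $0<t<1$, the function $N-A$ does not vanish at $(1,\eta_+(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparison with unconstrained walks shows that all the series converge absolutely when $(|x|,|y|)\in\Delta_{|t|}$. Their supports then give (1). They also show that $C^+$ and $C^-$ converge near the first and the second set in (2), respectively. So (2) follows from \eqref{eq:N}.

For (3), put $\eta=\eta_+(1)$. The numbers $td_{i,j}\eta^j$ form a probability distribution on $\mathcal S$, whose mean ordinate $t\eta S_y(1,\eta)$ is positive. With positive probability, the associated random walk stays in the upper half-plane forever. The sum $C^+(1,\eta)$ is the expected time spent in that half-plane before leaving $\mathcal C$, so it is infinite. By monotone convergence, $(N-A)/K$ is unbounded as $y$ increases to $\eta$ with $x=1$. Since $\eta$ is a simple root of $K(1,y)$, the numerator does not vanish there.
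\end{proof}

\subsection{The orbit of the walk}
Let $k=\C(x,y)$, and identify $t$ with $1/S(x,y)$. Then $k$ is a finite extension of both $k_x=\C(x,t)$ and $k_y=\C(y,t)$. For $z$ nonconstant on the kernel curve, let $D_z$ be the derivation along that curve with $D_zz=1$ and $D_zt=0$.

Consider the bipartite graph on two copies of the algebraic closure $\overline k$, in which $x'$ and $y'$ are joined when $S(x',y')=S(x,y)$. The \emph{orbit} $\mathcal O$ is the connected component of the edge $(x,y)$. Its edges form the orbit of \cite{BBMM}, and each of them is a generic point of the kernel curve. The Galois groups of $\overline k$ over $k_x$ and $k_y$ act on $\mathcal O$, transitively on the neighbors of $x$ and of $y$ respectively. Together they act transitively on the vertices of each type.

The orbit is finite if and only if $k_x\cap k_y$ contains an element $u$ transcendental over $\C(t)$, see \cite[Thm.~4.3]{BH}. Such a $u$ is called an \emph{invariant}.

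\subsection{Simple branching}\label{sec:A3}
The following assumption is used only for part (1) of the theorem.
\begin{itemize}
\item[\textbf{(A3)}] For some $\xi>0$, the only multiple root of $S(\xi,y)=\varphi(\xi)$ is $\eta(\xi)$.
\end{itemize}
The discriminant of the other roots is analytic in $\xi$. So under (A3) the same property holds for all $\xi>0$ outside a discrete set.

\begin{lem}\label{lem:A3}
Assumption {\rm(A3)} holds in each of the following cases:
\begin{enumerate}
\item $m=M=2$;
\item the weights lie outside a proper algebraic subset depending on $\mathcal S$;
\item the model is the image of a small step model by an invertible linear map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:roots}, the two other roots have different moduli.

(2) Write $S(1,y)=\sum e_jy^j$. The positive vectors $(e_j)$ for which $\xi=1$ fails form a semialgebraic cone. Suppose that it has interior points. On some open set there is then a second multiple root $\eta'$ depending smoothly on $(e_j)$. Differentiating $S(1,\eta')=S(1,\eta(1))$ with respect to $e_j$ gives $\eta'^j=\eta(1)^j$ for all ordinates $j$. By (A2) we get $\eta'=\eta(1)$, a contradiction.

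(3) Let $s_c$ be the minimum of $S$ on $\R_{>0}^2$, attained at $P=(x_c,y_c)$. Suppose that (A3) fails. On an interval $(x_c,x_c+\varepsilon)$ there is then a second multiple root $\eta'(\xi)$ depending smoothly on $\xi$, and differentiation gives $S_x(\xi,\eta')=\varphi'(\xi)$. Letting $\xi\to x_c$, we obtain a singular point $(x_c,y')$ of the curve $S=s_c$, with $|y'|\neq y_c$ by Lemma \ref{lem:roots}. It thus suffices to show that every singular point of this curve in $(\C^*)^2$ has coordinates of moduli $x_c,y_c$. This property is invariant under linear changes of the steps, so we may assume that the steps are small.

The curve then has bidegree $(2,2)$ and two complex conjugate branches at $P$. If both lie on one component, that component is singular, so it is the whole curve. Its arithmetic genus is one, hence $P$ is its only singular point. Otherwise $xy(S-s_c)=Q\overline Q$ with $Q$ of bidegree $(1,1)$, the sign being fixed by $S\geq s_c$ on $\R_{>0}^2$. This gives $S(-P)\geq s_c$, whereas $|S(-P)|\leq s_c$. So the two components meet at $P$ and $-P$, and nowhere else.
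\end{proof}

\section{Analytic continuation}\label{sec2}

\subsection{Three loops}
Fix $t_0\in(0,1)$ such that $1/t_0$ exceeds the moduli of the critical values of $S(1,\cdot)$ and $S(\cdot,1)$. When (A3) holds, we also require that $\eta(x_\pm)$ be the only multiple root of $K(x_\pm,y)$ at $t=t_0$.

Let $\Omega$ be the field of meromorphic germs at $(x,t)=(1,t_0)$. The roots of $K$ are elements $y_j$ of $\Omega$. Of these, $m$ are \emph{small} ($|y_j|<1$) and $M$ are \emph{large}. Let $a$ and $b$ be the indices of the small and the large positive root. Put $w_j=N(x,y_j)$. By Lemma \ref{lem:conv},
\begin{equation}\label{eq:w}
w_j=A(x,y_j)\quad(j\text{ small}),\qquad w_j=1-B(x,y_j)\quad(j\text{ large}).
\end{equation}
For $j$ large, set $F_j=w_j-A(x,y_j)=1-H(x,y_j)$. By Lemma \ref{lem:conv} again, $F_b\neq0$.

Let $L$ be the field generated over $\C(x,t)$ by the roots, and let $\M$ be the field of meromorphic functions on the disc $|t|<1$. Let $\mathcal K\subset\Omega$ be the differential field generated by $\M$, $L$ and all the $w_j$. Define $\mathcal K_b$ in the same way, omitting $w_b$. By interpolation at the small roots, the coefficients of $A$ belong to $\mathcal K_b$.

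\begin{thm}\label{thm:loops}
There are automorphisms $\rho,\lambda$ of $\mathcal K$ and $\mu$ of $\mathcal K_b$ that fix $\M(x)$ and commute with $\partial_x,\partial_t$. Denote their permutations of the indices by the same letters. Then:
\begin{enumerate}
\item $\rho$ permutes the small indices cyclically, and the large ones cyclically. It fixes the coefficients of $A$, and $\rho w_j=w_{\rho j}$ for all $j$.
\item $\lambda$ and $\mu$ exchange $a$ and $b$. They preserve the set of the other small indices and the set of the other large ones. They fix the elements that depend on $t$ only. Under {\rm(A3)}, both permutations are the transposition $(a\,b)$.
\item $\lambda w_j=w_{\lambda j}$ for all $j$.
\item $\mu$ fixes the coefficients of $A$, and $\mu w_j=w_{\mu j}$ for $j\neq a,b$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be the continuation along $|t|=t_0$, with $x=1$. It fixes the coefficients of $A$ and $N$. It acts on the roots as the monodromy at infinity of $S(1,\cdot)$, which has poles of orders $m$ and $M$. This gives (1).

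With $t=t_0$, let $\lambda$ be the continuation along the segment from $1$ to $x_-$, once around $x_-$, and back. Define $\mu$ likewise with $x_+$. Small detours avoid the finitely many points of the segments where other roots meet. Lemma \ref{lem:roots} gives (2).

The $N_j$ are holomorphic on a disc containing the first loop, which gives (3). The $A_j$ are holomorphic on a disc containing the second loop. Along that loop, the large roots other than $y_b$ stay in $|y|>y_-$ by Lemma \ref{lem:roots}, and the $B_i$ are holomorphic there. So (4) follows from \eqref{eq:w}. Finally $\mu w_a=A(x,y_b)$ lies in $\mathcal K_b$, and the reverse loop gives the inverse of $\mu$.
\end{proof}

In particular, the group generated by $\rho$ and $\lambda$ permutes the $w_j$ transitively.

\subsection{Skip-free models}\label{sec:skip}
In this subsection the model is skip-free.

\begin{lem}\label{lem:curve}
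The Galois group of $K$ over $k_x$ is doubly transitive on the roots. The kernel curve is irreducible over $\K=\overline{\C(t)}$. Its smooth projective model $E$ has genus at least one, and its isomorphism class varies with $t$.
\end{lem}

\begin{proof}
The group is transitive, and $\rho$ fixes one root and permutes the others cyclically. This gives double transitivity. The Galois group over $\K(x)$ is a normal subgroup containing $\lambda\neq1$, so it is transitive too.

For all but finitely many $t\in(0,1)$, the specialization $E_t$ is thus a compact Riemann surface of the same genus as $E$. Suppose that $m=1$; the case $M=1$ is the same with the large root. By Lemma \ref{lem:roots}, the graph of the small root embeds the annulus $x_-<|x|<x_+$ in $E_t$. Its core $|x|=1$ crosses the oval exactly once, transversally. So the genus is positive and the core is not contractible. On a fixed compact Riemann surface, such annuli have bounded modulus. Since $x_+/x_-\to\infty$ as $t\to0$, the class of $E_t$ is not constant.
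\end{proof}

Embed $k$ in $\Omega$ by $y\mapsto y_b$, so that $\partial_x$ induces $D_x$. Put $F=F_b$ and
$$\kappa_x=K_y\quad\text{if }M=1,\qquad \kappa_x=1/y\quad\text{if }m=1 .$$
Either choice is allowed if $m=M=1$.

\begin{prop}\label{prop:descent}
Let $f=F/\kappa_x$, and let $\mathbb F$ be $\C(t)$ or $\M$.
\begin{enumerate}
\item Let $Q=\sum_{0\leq i<m+M}y_b^iQ_i$, where the $Q_i$ are differential polynomials in $\partial_x$ over $\mathbb F(x)$, all even or all linear homogeneous. If $Q(f)=0$, then $Q_i(f)=0$ for all $i$.
\item If $m=1<M$, then $\partial_xf/f\notin k_x$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it suffices to find, for each $j$, a composite of $\rho^{\pm1},\lambda,\mu$ that sends $y_b$ to $y_j$ and $f$ to $\pm f$. We then have $\sum_i y_j^iQ_i(f)=0$ for all $j$, which is a Vandermonde system.

Let $M=1$ and $\kappa_x=K_y$. The polynomials $y^mK$ and $y^mA$ have degrees $m+1$ and at most $m-1$, so $\sum_jA(x,y_j)/K_y(x,y_j)=0$. Hence $f=\sum_jw_j/K_y(x,y_j)$. This is fixed by $\rho$ and $\lambda$, which generate a transitive group.

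Let $m=1$ and $\kappa_x=1/y$. For $j$ large, put $G_j=y_jF_j=y_jw_j-y_aw_a$, so that $f=G_b$. Theorem \ref{thm:loops} gives $\rho G_j=G_{\rho j}$ and $\lambda G_b=-G_b$. For $j\neq b$, it gives
$$\lambda G_j=G_{\lambda j}-G_b,\qquad \mu G_j=G_{\mu j}.$$
The identity and $\lambda$ deal with the indices $b$ and $a$. For $e\not\equiv0\pmod M$, choose $e'$ with $\rho^{e'}\mu\rho^eb=b$. Then $\rho^{e'}\mu\rho^e\lambda$ sends $G_b$ to $-G_b$ and $y_b$ to $y_{\rho^{e'}b}$. As $e$ runs over the nonzero classes modulo $M$, so does $e'$. This proves (1).

For (2), suppose that $\partial_xG_b=rG_b$ with $r\in k_x$. Applying $\rho$, we see that $T=\sum G_j$ satisfies the same equation. So $T/G_b$ depends on $t$ only, and $\lambda T=-T$. The formulas above give $\lambda T=T-(M+1)G_b$, whence $2T=(M+1)G_b$. As $\rho$ fixes $T$, all the $G_j$ are equal. Since $G_b\neq0$, we get $2M=M+1$, a contradiction.
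\end{proof}

Exchanging the coordinates defines $\kappa_y$, equal to $K_x$ or $1/x$, and a second germ of $1-H$ on the kernel curve. The two germs are continuations of each other along the arc of the oval in $\{x\geq1,\ y\geq1\}$, where $H$ converges. They therefore satisfy the same differential equations along the curve, and we denote both by $F$. Proposition \ref{prop:descent} thus holds for $F/\kappa_y$ as well, with $y$ in the role of $x$.

\section{Differential transcendence}\label{sec3}

\subsection{Definition and elementary properties}
Let $\delta$ be a derivation. An element is \emph{$\delta$-algebraic} over a differential field if it and its iterated derivatives are algebraically dependent over that field. Such elements form a differential field. We view $C$ in $\C(x,y)((t))$, over the base field $\C(x,y,t)$. For standard differential algebra we refer to \cite{Kol,Mar}.

\begin{lem}\label{lem:red}
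The following holds.
\begin{enumerate}
\item If $C$ is $\partial_x$-algebraic or $\partial_y$-algebraic, then all the $w_j$ are $\partial_x$-algebraic over $L$. If $C$ is $\partial_t$-algebraic, then they are $\partial_t$-algebraic over $L$.
\item If $C(x,y;t)$ is D-algebraic in $x$ for uncountably many $t\in(0,1)$, then $C$ is $\partial_x$-algebraic.
\item If $C(x,y;t)$ is D-finite in $x$ for uncountably many $t\in(0,1)$, then each $w_j$ satisfies a nontrivial linear equation in $\partial_x$ over $\M L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By transitivity, it suffices to treat one $w_j$. Let $C$, and hence $H$, be $\delta$-algebraic with $\delta=\partial_x$ or $\partial_t$. If a power series in $1/y$ is $\delta$-algebraic, so is its constant term: scale the equation so that its coefficients are polynomials in $1/y$ not all vanishing at $0$, and set $1/y=0$. By induction, all its coefficients are $\delta$-algebraic. So the $A_j$ are $\delta$-algebraic, and so is $w_a$ by \eqref{eq:w}.

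If $C$ is $\partial_y$-algebraic, so are the coefficients of $H$ in $1/x$. They differ from the $B_i$ by polynomials in $1/y$ over $\C[[t]]$, so the $B_i$ are $\partial_y$-algebraic. The root $y_b$ has a branch point in $x$, so $y_b$ and $t$ are algebraically independent. Substituting $y=y_b$ shows that $w_b=1-B(x,y_b)$ is $\partial_x$-algebraic.

(2) One fixed finite family of monomials in $x,C,\partial_xC,\dots$ is linearly dependent over $\C(y)$ for uncountably many $t$. Its Wronskian in $x$ is holomorphic in $|t|<1$, so it vanishes identically. This Wronskian is a nonzero differential polynomial over $\Q(x)$, evaluated at $C$.

(3) The extraction argument of (1) shows that the $A_j$ are D-finite for the same values of $t$. As in (2), the Wronskian of a finite family $x^e\partial_x^iA_j$ vanishes identically on $\{|x|>1,\ |t|<1\}$. The family is then linearly dependent over $\M$. We conclude by \eqref{eq:w} and transitivity.
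\end{proof}

\subsection{Large steps in two opposite directions}

\begin{thm}\label{thm:two}
Assume that $m,M\geq2$ and that {\rm(A3)} holds. Then $C$ is D-transcendental in each of $x$, $y$ and $t$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:red}, it suffices to reach a contradiction when all the $w_j$ are $\delta$-algebraic over $L$, with $\delta=\partial_x$ or $\partial_t$.

\emph{Step 1: four points.} Put $c=\rho a$ and $d=\rho b$. Since $m,M\geq2$, the indices $a,b,c,d$ are distinct. Let $\lambda'=\rho\lambda\rho^{-1}$ and $\mu'=\rho\mu\rho^{-1}$. They have the properties of $\lambda$ and $\mu$, with $(c,d)$ in place of $(a,b)$.

Let $I$ be the set of the $m-2$ small indices other than $a$ and $c$. For $j\in\{a,b,c,d\}$, let $v_j$ be the divided difference of the values $y_i^mw_i$ at the nodes $y_i$, $i\in I\cup\{j\}$. Let $\ell(Y)$ be the divided difference of the polynomial $y^mA(x,y)$ at the nodes $y_i$, $i\in I$, and $Y$. That polynomial has degree less than $m$, so $\ell$ is an affine function. By \eqref{eq:w} and $F_b\neq0$,
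\begin{equation}\label{eq:line}
v_a=\ell(y_a),\qquad v_c=\ell(y_c),\qquad v_b\neq\ell(y_b).
\end{equation}
Consider the four points $P_j=(y_j,v_j)$. Theorem \ref{thm:loops} gives the following.
\begin{itemize}
\item $\lambda$ exchanges $P_a,P_b$ and fixes $P_c,P_d$.
\item $\lambda'$ exchanges $P_c,P_d$ and fixes $P_a,P_b$.
\item $\mu$ exchanges $y_a,y_b$ and fixes $\ell,P_c,P_d$.
\item $\mu'$ exchanges $y_c,y_d$ and fixes $\ell,P_a,P_b$.
\end{itemize}
Let $\ell_{ij}$ be the affine function whose graph contains $P_i$ and $P_j$, and set
$$f=v_a-\ell_{cd}(y_a),\qquad g=v_c-\ell_{ab}(y_c),\qquad g'=v_d-\ell_{ab}(y_d)=\lambda'g .$$
If $f=0$, then $P_a$ lies on the line $P_cP_d$. Applying $\lambda$, so does $P_b$, which contradicts \eqref{eq:line}. Hence $f\neq0$. The affine function $\ell_{cd}-\ell_{ab}$ takes the values $g,g',-f$ at $y_c,y_d,y_a$. Therefore
\begin{equation}\label{eq:span}
f\in Lg+Lg'.
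\end{equation}

\emph{Step 2: a nonconstant multiplier.} We have $\ell-\ell_{cd}=\theta\cdot(Y-y_c)$, where $\theta$ is fixed by $\mu$. So $f=\theta(y_a-y_c)$, and
$$\mu f=\frac{y_b-y_c}{y_a-y_c}\,f,\qquad \lambda'f=f .$$
The automorphism $\gamma=(\lambda'\mu)^2$ of $\mathcal K_b$ fixes $L$, $v_c$ and $v_d$, and these two formulas give
$$\gamma f=\chi f,\qquad \chi=\frac{(y_a-y_c)(y_b-y_d)}{(y_a-y_d)(y_b-y_c)} .$$
By symmetry, $\gamma'=(\lambda\mu')^2$ fixes $L$, $v_a$ and $v_b$, and $\gamma'g=\chi g$.

The cross-ratio $\chi$ of four distinct roots is neither $0$ nor $1$. It tends to $1$ as $x\to x_+$ with $t=t_0$. It tends to $0$ as $t\to0$ with $x=1$, because the small roots tend to $0$ and the large ones to $\infty$. Hence $\delta\chi\neq0$.

\emph{Step 3: linearization.} Let $P$ be a nonzero differential polynomial over $L$ that vanishes at $v_c$, of minimal total degree. Applying the powers of $\gamma'$, we get
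$$P\big(v_c+(\chi^e-1)g\big)=0\qquad(e\geq0).$$
Since $\delta^i(\chi^eg)=\chi^e(\delta+e\,\delta\chi/\chi)^ig$, the left-hand side equals $R(\chi^e,e)$ for a polynomial $R$ over $\Omega$. The powers of $\chi$ are distinct, so the sequences $(e^i\chi^{je})_{e\geq0}$ are linearly independent over $\Omega$. Thus $R=0$. In particular $P(v_c+\varepsilon g)=R(1+\varepsilon,0)=0$ for all $\varepsilon\in\C$. Differentiating at $\varepsilon=0$ gives
$$\sum_i\frac{\partial P}{\partial Y_i}(v_c)\;\delta^ig=0,$$
where $Y_i$ stands for the $i$-th derivative. By minimality, this linear equation is nontrivial. Its coefficients lie in the $\delta$-field $L\langle v_c\rangle$ generated by $v_c$ over $L$. Applying $\lambda'$ gives such an equation for $g'$ over $L\langle v_d\rangle$.

\emph{Step 4: conclusion.} By \eqref{eq:span}, $f$ satisfies a nontrivial linear homogeneous equation over $L\langle v_c,v_d\rangle$. This field is fixed by $\gamma$, so all the $\gamma^ef=\chi^ef$ satisfy the same equation. They are linearly independent over the constants, because $f\neq0$ and $\delta\chi\neq0$. This is impossible.
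\end{proof}

\subsection{Invariant vector fields}
We return to skip-free models. Let $\U$ be a universal differential extension of $(k,D_x)$. A \emph{vector field} is a derivation $XD_x$ with $X\in\U$. A Kolchin closed subset of $\U$ is \emph{defined over $k_x$} if it is given by equations in $D_x$ with coefficients in $k_x$. We use $D_y$ in the same way for $k_y$.

\begin{prop}\label{prop:vf}
Assume that the model is skip-free, that its orbit is infinite, and that $C$ is $\partial_x$-algebraic. Then there are monic operators $\mathcal L_x\in k_x[D_x]$ and $\mathcal L_y\in k_y[D_y]$ of positive order such that
\begin{equation}\label{eq:g}
\{XD_x:\mathcal L_xX=0\}=\{YD_y:\mathcal L_yY=0\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal Z_x\subset\U$ be the zero set of all the differential polynomials over $k$ that vanish at $(F/\kappa_x)^2$. Define $\mathcal Z_y$ likewise, so that $\mathcal Z_y=(\kappa_x/\kappa_y)^2\mathcal Z_x$. These closed sets are proper by Lemma \ref{lem:red}. By Proposition \ref{prop:descent}, they are defined over $k_x$ and $k_y$ respectively. Let $\mathcal Z$ be the closure of the set of quotients of two nonzero elements of $\mathcal Z_x$. It is a proper closed set. Since $\mathcal Z_y$ gives the same quotients, $\mathcal Z$ is defined over both $k_x$ and $k_y$.

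Suppose first that $\mathcal Z$ consists of constants. All nonzero elements of $\mathcal Z_x$ then have the same logarithmic derivative, which must lie in $k_x$. So $f_x=F/\kappa_x$ satisfies $D_xf_x/f_x\in k_x$, and similarly for $f_y=F/\kappa_y$. By Proposition \ref{prop:descent}(2), we have $M_1=M_2=1$. Since $\mathcal Z$ does not depend on the choice of $\kappa_x$ and $\kappa_y$, we may take $\kappa_x=K_y$ and $\kappa_y=K_x$. Then $f_x^{-1}D_x=-f_y^{-1}D_y$, and the operators $D_x+D_xf_x/f_x$ and $D_y+D_yf_y/f_y$ satisfy \eqref{eq:g}.

Suppose now that $\mathcal Z$ has a nonconstant element. For $f\in\mathcal Z$, let $T_f$ be the tangent space, that is, the set of common solutions of the linearizations at $f$ of all the equations of $\mathcal Z$. Let $\mathfrak g$ be the space of vector fields $V$ such that $Vf\in T_f$ for all $f\in\mathcal Z$. At a nonconstant generic point $f$ of a component, $T_f$ has finite dimension over the constants and $V\mapsto Vf$ is injective. So $\mathfrak g$ has finite dimension. Its definition involves only $\mathcal Z$. Written in the basis $D_x$, it is therefore defined over $k_x$, and written in the basis $D_y$, it is defined over $k_y$. This gives \eqref{eq:g}, provided that $\mathfrak g\neq0$.

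Take finitely many equations of $\mathcal Z$ over $k_x$. For a nonconstant $z\in\U$, let $\mathcal Z(z)$ be the set obtained by replacing $(x,D_x)$ with $(z,D_z)$ in these equations. Define a second family in the same way from equations over $k_y$. The two families agree at the edge $(x,y)$, hence at every generic point of the kernel curve. As $\mathcal O$ is connected, $\mathcal Z(x')=\mathcal Z$ for every vertex $x'$ of the first type. The set $\{z:\mathcal Z(z)=\mathcal Z\}$ is thus infinite. It is constructible over $k$ by quantifier elimination, so it contains an element $z$ transcendental over $k$.

Choose a nonzero solution $\zeta$ of the linearized minimal equation of $z$ over $\overline k$, or any $\zeta\neq0$ if there is no such equation. There is then a $\overline k$-linear derivation $\epsilon:\overline k\langle z\rangle\to\U$ that commutes with $D_x$ and sends $z$ to $\zeta$. Let $f$ be a point of a component of $\mathcal Z$, generic over $\overline k\langle z,\zeta\rangle$. The components are defined over $\overline k$, so by linear disjointness $\epsilon$ extends by zero on $\overline k\langle f\rangle$.

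The derivation $\epsilon-\zeta D_z$ kills $\C(t,z)$. It commutes with $D_z$, since
$$\epsilon D_z=D_z\epsilon-(D_z\zeta)D_z .$$
The ideal of $\mathcal Z=\mathcal Z(z)$ is generated by equations in $D_z$ over $\C(t,z)$. Applying $\epsilon-\zeta D_z$ to them at $f$, we find $\zeta D_zf\in T_f$. This is a closed condition on $f$, so it holds on all of $\mathcal Z$. Hence $\zeta D_z$ is a nonzero element of $\mathfrak g$.
\end{proof}

\subsection{Infinite orbits}
We use the following theorem of Margulis \cite[Ch.~IX]{Mg}, see also \cite[Sec.~2]{Moc}. \emph{A lattice of $\mathrm{PSL}_2(\R)$ that has infinite index in its commensurator is arithmetic.} The arithmetic lattices form countably many conjugacy classes.

\begin{prop}\label{prop:rigid}
Assume that the model is skip-free, that its orbit is infinite, and that operators satisfying \eqref{eq:g} exist. Then the steps are small.
\end{prop}

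\begin{proof}
Let $\pi_x,\pi_y$ be the two maps from $E$ to the projective line over $\K$. Let $\mathcal E$ be the graph whose vertices are the points of the two lines and whose edges are the points of $E$. Call a vertex \emph{regular} if it is finite and is not a pole of a coefficient of the corresponding operator $\mathcal L_x$ or $\mathcal L_y$. All but finitely many vertices are regular.

We first construct, on each infinite component of $\mathcal E$, a function $\nu$ with positive integer values, equal to $1$ at the regular vertices, such that
\begin{equation}\label{eq:nu}
\nu(\pi(P))=e_\pi(P)\,\nu(P)\qquad(\pi=\pi_x,\pi_y).
\end{equation}
Here $e_\pi$ is the ramification index.

\emph{Step 1: Puiseux expansions.} Choose a regular vertex $\xi_0$ of the component on the $x$-line. Embed $\overline k$ over $\K$ in the field of Puiseux series in $z$, by $x\mapsto\xi_0+z$. Each vertex or edge of $\mathcal O$ then has a \emph{center} in the component, obtained by setting $z=0$. Every path of $\mathcal E$ that starts at the center of a vertex lifts to a path starting at that vertex. For a vertex or edge of $\mathcal O$, let $\nu$ be the $z$-adic valuation of a local parameter at its center. It is a positive rational number, and \eqref{eq:nu} holds.

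Let $v=\xi+\phi$ be a vertex whose center $\xi$ is regular. At a regular point, the operator has a full basis of power series solutions, one of which does not vanish at that point. Transporting \eqref{eq:g} along a path from $x$ to $v$, we obtain power series $p,q$ such that $p(0)\neq0$ and $p(z)D_x=q(\phi)D_v$. That is,
$$p(z)\,\phi'(z)=q(\phi(z)).$$
Comparing valuations gives $q(0)\neq0$ and $\nu(v)=1$. Integration then gives $\phi\in\K[[z]]$.

Every vertex of the component is joined to a regular one by a path of length at most $R$, for some fixed $R$. Lifting such a path shows that $\nu$ depends only on the center. It remains to see that $\nu$ takes integer values.

\emph{Step 2: no fractional powers occur.} Let $\iota$ be an automorphism of the Puiseux field over $\K((z))$. It acts on $\mathcal O$ and fixes the vertices with a regular center. So every vertex is within distance $R$ of a fixed vertex. The balls of radius $R$ have bounded size. Hence $\iota$ has a finite order $e$ on $\mathcal O$, and its cycles have diameter at most $2R$. Let $\mathcal T$ be its conjugacy class in the group $\mathcal G$ of type-preserving automorphisms of $\mathcal O$, and let $\mathcal N$ be the normal subgroup generated by $\mathcal T$.

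We claim that the orbits of $\mathcal N$ are finite. Fix a vertex $o$, and call $(\theta^io)_{0\leq i<e}$ the \emph{pattern} of $\theta\in\mathcal T$. There are finitely many patterns, and a product of $e$ elements with the same pattern fixes $o$. A long enough word in $\mathcal T$ has $e$ letters with the same pattern. Using $\theta\theta'=(\theta\theta'\theta^{-1})\theta$, we move these letters to the right end without changing the length. We may then delete them without changing the image of $o$. So words of bounded length reach all of $\mathcal No$, which proves the claim.

Suppose that $\iota$ acts nontrivially. It then fixes some vertex $v$ and moves one of its neighbors. By Lemma \ref{lem:curve}, the stabilizer $\mathcal G_v$ is doubly transitive on these neighbors, so its normal subgroup $\mathcal N_v$ is transitive on them. The same holds at every vertex of the type of $v$. By connectedness, all vertices of the other type form a single orbit of $\mathcal N$. This contradicts the claim, since $\mathcal O$ is infinite. So all vertices of $\mathcal O$ lie in $\K((z))$, and $\nu$ takes integer values.

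\emph{Step 3: orbifolds.} Remove from the three curves the finitely many finite components of $\mathcal E$ that contain a ramification point. Give the order $\nu$ to the points of the infinite components, and the order $1$ to all other points. Only finitely many orders exceed $1$. By \eqref{eq:nu}, the maps $\pi_x$ and $\pi_y$ become coverings of orbifolds.

The fields $\K$ and $\C$ are abstractly isomorphic. By Lemma \ref{lem:curve}, the moduli point of $E$ is transcendental over $\Q$, so it takes uncountably many values as the isomorphism varies. Choose an isomorphism for which $E$ is neither a compactified arithmetic quotient of the upper half-plane nor an elliptic curve with complex multiplication. As the genus is positive, the orbifold $E$ is either hyperbolic, or a torus with no puncture and no cone point.

In the hyperbolic case, the three orbifolds are quotients of the upper half-plane by lattices $\Gamma_E\subset\Gamma_x\cap\Gamma_y$. The lattice $\Gamma_E$ is not arithmetic. By Margulis' theorem its commensurator is a lattice, and this lattice contains $\Gamma_x$ and $\Gamma_y$. The corresponding quotient provides a nonconstant element of $\K(x)\cap\K(y)$. This element is constant on $\mathcal O$, so $\mathcal O$ is finite, a contradiction.

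Hence $E=\C/\Lambda$, and the $x$-line is the quotient of $\C$ by a discrete group of affine maps containing $\Lambda$. Without complex multiplication, the linear parts of these maps are $\pm1$. So $\pi_x$ is a Galois covering, and the translations form a subgroup of index two in its group. They are the identity and the deck transformations without fixed points. Their two orbits on the roots therefore form a partition preserved by the Galois group over $k_x$. Double transitivity forces $m_2+M_2=2$. In the same way, $m_1+M_1=2$.
\end{proof}

Propositions \ref{prop:vf} and \ref{prop:rigid}, and the symmetry between the coordinates, give the following result.

\begin{thm}\label{thm:inf}
A skip-free model with a large step and an infinite orbit has a generating series that is D-transcendental in $x$ and in $y$.
\end{thm}

Theorems \ref{thm:two} and \ref{thm:inf} prove parts (1) and (2) of the main theorem. Lemma \ref{lem:red}(2) gives the statement for fixed $t$.

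\section{Finite orbits and D-finiteness}\label{sec4}

\subsection{The criterion}
Let the model be skip-free with a finite orbit, and let $u$ be an invariant. An element $g\in k^*$ splits if and only if $D_ug/g\in k_x+k_y$. The split elements form a group that contains $k_x^*$ and $k_y^*$. It also contains
$$S_x/S_y=-D_xy=-D_xu/D_yu .$$
So $\kappa_x/\kappa_y$ splits for small backward steps, where it equals $x/y$, and for small forward steps, where it equals $S_y/S_x$. For a mixed model, it splits if and only if $S_x$ does, a condition that is symmetric in the two coordinates. Parts (3) and (4) of the main theorem therefore follow from the next result.

\begin{thm}\label{thm:fin}
For a skip-free model with a finite orbit, the following are equivalent.
\begin{enumerate}
\item $\kappa_x/\kappa_y$ splits.
\item $C(x,y;t)$ is D-finite in $x$ and in $y$ for all but finitely many $t\in(0,1)$.
\item $C(x,y;t)$ is D-finite in $x$ for uncountably many $t\in(0,1)$.
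\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3).

Assume (3). By Lemma \ref{lem:red}, $F$ satisfies a linear equation over $\M k$, say of minimal order $r\geq1$. By Proposition \ref{prop:descent}, the minimal monic operator of $F/\kappa_x$ in $D_x$ has coefficients in $\M(x)$. That of $F/\kappa_y$ in $D_y$ has coefficients in $\M(y)$. Their Wronskians satisfy, up to a constant factor,
$$W_y=(\kappa_x/\kappa_y)^r\,(D_yx)^{r(r-1)/2}\,W_x .$$
Since $D_yx$ splits, taking logarithmic derivatives shows that $D_u\log(\kappa_x/\kappa_y)$ lies in $\M(x)+\M(y)$. The fields $\M(x)$, $\M(y)$ and $\M k$ are obtained from $k_x$, $k_y$ and $k$ by extending scalars from $\C(t,u)$ to $\M(u)$. So this element of $k$ lies in $k_x+k_y$, which is (1).

Assume (1), and write $D_u\log(\kappa_x/\kappa_y)=\alpha-\beta$ with $\alpha\in k_x$ and $\beta\in k_y$. Fix $t$ such that $E_t$ is irreducible, $u$ is nonconstant on it, and this identity specializes. This excludes finitely many values. On $E_t$, consider the operator
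$$\nabla=\kappa_x(D_u+\alpha)\kappa_x^{-1}=\kappa_y(D_u+\beta)\kappa_y^{-1}.$$
Choose $r_1,r_2$ close to $1$ such that no ramification point of $x$, no zero or pole of $y$, and no pole of $u$ lies above $|x|=r_1$, and symmetrically for $|y|=r_2$. Let $R\subset E_t$ be the compact set $\{|x|\leq r_1,\ |y|\leq r_2\}$. Its boundary has two disjoint parts: $R_x$, where $|x|=r_1$, and $R_y$, where $|y|=r_2$.

Let $\mathcal V$ be the $\C(u)$-vector space of quadruples $(G,P,Q,h)$ such that:
\begin{itemize}
\item $G$ is meromorphic near $R$, and $h$ is a rational function on $E_t$;
\item $P=\sum_{j=-m_2}^{-1}P_j(x)y^j$, with the $P_j$ meromorphic near $\{r_1\leq|x|\leq\infty\}$;
\item $Q=\sum_{i=-m_1}^{-1}Q_i(y)x^i$, with the $Q_i$ meromorphic near $\{r_2\leq|y|\leq\infty\}$;
\item $G=P$ near $R_x$, and $G=h-Q$ near $R_y$.
\end{itemize}
By Lemma \ref{lem:conv}, $(N,A,B,1)\in\mathcal V$.

The space $\mathcal V$ is stable under $\nabla$. To see this, regard $P$ as a function on the part of $E_t$ above $|x|\geq r_1$. If $\kappa_x=1/y$, its form means that $P/\kappa_x$ is a function of $x$. If $\kappa_x=K_y$, it means that the sum of $P/\kappa_x$ over each fiber of $x$ is zero, by Lagrange interpolation. Both conditions are preserved by $D_u+\alpha$. The same applies to $Q$.

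We claim that $\mathcal V$ has finite dimension over $\C(u)$. The function field of $E_t$ is finite over $\C(u)$, so we may restrict to $h=0$. Let $\mathcal H$ be the $\C$-space of those elements for which $G$, the $P_j$ and the $Q_i$ have no pole on their compact sets. Give it the supremum norm on these sets. The function $G$ extends across $R_x$ by $P$ and across $R_y$ by $-Q$. The $P_j$ extend across $|x|=r_1$ by interpolating $G$ at the $m_2$ small roots, and the $Q_i$ extend similarly. All components thus extend to fixed neighborhoods, with bounds proportional to the norm. By Montel's theorem the unit ball of $\mathcal H$ is compact, so $\dim_\C\mathcal H<\infty$.

Now let $V_1,\dots,V_s$ be elements with $h=0$, independent over $\C(u)$. After multiplication by polynomials in $u$, their poles lie above $u=\infty$. The $s(e+1)$ elements $u^iV_j$, $0\leq i\leq e$, are independent over $\C$. Their polar parts lie in a space of dimension at most $ce+c'$, where $c$ depends only on $u$ and the model. Hence $s(e+1)\leq ce+c'+\dim\mathcal H$ for all $e$, and $s\leq c$. This proves the claim.

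The iterates of $(N,A,B,1)$ under $\nabla$ are therefore dependent over $\C(u)$. So each branch $A(x,y_j(x))$ satisfies a linear differential equation with algebraic coefficients, and is D-finite. By interpolation the $A_j$ are D-finite, and so are the $B_i$. Finally $C=(1-A-B)/K$ is D-finite in $x$ and in $y$.
\end{proof}

\subsection{Non-convex cones and examples}\label{sec:ex}
Consider a small step model satisfying (A1). A non-convex cone with rational sides, other than the slit plane, can be written $\{\ell_1\geq0\}\cup\{\ell_2\geq0\}$ with independent linear forms $\ell_1,\ell_2$. Scale them so that each $\ell_i(\mathcal S)$ generates $\Z$. The map $(\ell_1,\ell_2)$ turns walks in this cone into walks in $\mathcal C$. It changes the generating series by a monomial substitution, which preserves D-algebraicity in $t$.

\begin{cor}\label{cor:cones}
If $\ell_1$ or $\ell_2$ takes on $\mathcal S$ both a value $\geq2$ and a value $\leq-2$, then the generating series of walks in the cone is D-transcendental in $t$, whatever the weights. This happens as soon as the slope of one side lies outside a finite set depending only on $\mathcal S$.
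\end{cor}

\begin{proof}
Apply Lemma \ref{lem:A3}(3) and Theorem \ref{thm:two}. The origin is interior to the convex hull of $\mathcal S$. So the forms $\ell$ with $\max_{\mathcal S}\ell\leq1$ or $\min_{\mathcal S}\ell\geq-1$ make up a bounded set. Only finitely many of them are integral on $\mathcal S$.
\end{proof}

\begin{ex}
For the simple walk, a form $pi+qj$ with $p,q$ coprime has extreme values $\pm\max(|p|,|q|)$. The series is thus D-transcendental in $t$ unless both sides are horizontal, vertical or diagonal. In the remaining cones the transformed steps are small, and the orbit is generated by symmetries of the square, so it is finite. The series is then D-finite in the space variables, by \cite{EP} or Theorem \ref{thm:fin}.
\end{ex}

\begin{ex}
Take the steps $(\pm1,0)$, $(0,\pm1)$, $(0,\pm2)$. This is a Hadamard model, so its quadrant series is D-finite \cite{BBMM}. By Lemma \ref{lem:A3}(1) and Theorem \ref{thm:two}, its series in $\mathcal C$ is D-transcendental in all three variables.
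\end{ex}

\begin{ex}
Take the steps $(1,-1)$, $(-2,0)$, $(-1,1)$, $(0,2)$ with equal weights. This mixed model encodes bipolar orientations of quadrangulations, and its quadrant series is D-finite \cite{BFR}. Put $z_1=1/x$ and $I(z)=z^3-4z/t-1/z$. Then
$$4(z_1-y)\,(S-1/t)=I(z_1)-I(y).$$
So the orbit is finite: its edges are the ordered pairs of distinct roots $z_1,\dots,z_4$ of $I(z)=u$. On the curve, $4S_x=-z_1^2I'(z_1)/(z_1-y)$.

If $S_x$ split, so would $z_1-y$. An alternating sum over the four edges $(z_i,z_j)$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ would then show that the cross-ratio of the four roots does not depend on $u$. But for generic $t$ this cross-ratio degenerates at the critical values of $I$, where exactly two roots merge. By Theorem \ref{thm:fin}, the series of this model in $\mathcal C$ is not D-finite.
\end{ex}

\begin{thebibliography}{BBMM}
\bibitem[BBMR]{BBMR} O.~Bernardi, M.~Bousquet-M\'elou, and K.~Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory} 1, 2021.
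\bibitem[BH]{BH} P.~Bonnet and C.~Hardouin. Galoisian structure of large steps walks in the quadrant. arXiv:2405.03508.
\bibitem[BBMM]{BBMM} A.~Bostan, M.~Bousquet-M\'elou, and S.~Melczer. Counting walks with large steps in an orthant. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem[BM16]{BM16} M.~Bousquet-M\'elou. Square lattice walks avoiding a quadrant. \emph{J. Combin. Theory Ser. A} 144, 2016.
\bibitem[BM21]{BM21} M.~Bousquet-M\'elou. Enumeration of three-quadrant walks via invariants: some diagonally symmetric models. arXiv:2112.05776.
\bibitem[BFR]{BFR} M.~Bousquet-M\'elou, \'E.~Fusy, and K.~Raschel. Plane bipolar orientations and quadrant walks. \emph{S\'em. Lothar. Combin.} 81, 2020.
\bibitem[BMM]{BMM} M.~Bousquet-M\'elou and M.~Mishna. Walks with small steps in the quarter plane. \emph{Contemp. Math.} 520, 2010.
\bibitem[BMW]{BMW} M.~Bousquet-M\'elou and M.~Wallner. Walks avoiding a quadrant and the reflection principle. arXiv:2110.07633.
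\bibitem[Cas]{Cas} G.~Casale. Enveloppe galoisienne d'une application rationnelle de $\mathbb P^1$. \emph{Publ. Mat.} 50, 2006.
\bibitem[DER]{DER} T.~Dreyfus, A.~Elvey Price, and K.~Raschel. Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness. arXiv:2409.12806.
\bibitem[DHRS]{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques, and M.~Singer. On the nature of the generating series of walks in the quarter plane. \emph{Invent. Math.} 213, 2018.
\bibitem[DT]{DT} T.~Dreyfus and A.~Trotignon. On the nature of four models of symmetric walks avoiding a quadrant. \emph{Ann. Comb.} 25, 2021.
\bibitem[EP]{EP} A.~Elvey Price. Enumeration of three quadrant walks with small steps and walks on other $M$-quadrant cones. arXiv:2204.06847.
\bibitem[Kol]{Kol} E.~R. Kolchin. \emph{Differential algebra and algebraic groups}. Academic Press, 1973.
\bibitem[KR]{KR} I.~Kurkova and K.~Raschel. On the functions counting walks with small steps in the quarter plane. \emph{Publ. Math. IH\'ES} 116, 2012.
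\bibitem[Mg]{Mg} G.~A. Margulis. \emph{Discrete subgroups of semisimple Lie groups}. Springer, 1991.
\bibitem[Mar]{Mar} D.~Marker. Model theory of differential fields. In \emph{Model theory of fields}, Lecture Notes in Logic 5. Springer, 1996.
\bibitem[Moc]{Moc} S.~Mochizuki. Correspondences on curves. \emph{J. Pure Appl. Algebra} 131, 1998.
\bibitem[Mus]{Mus} S.~Mustapha. Non-D-finite walks in a three-quadrant cone. \emph{Ann. Comb.} 23, 2019.
\bibitem[PZ]{PZ} A.~Pillay and M.~Ziegler. Jet spaces of varieties over differential and difference fields. \emph{Selecta Math.} 9, 2003.
\bibitem[RT]{RT} K.~Raschel and A.~Trotignon. On walks avoiding a quadrant. \emph{Electron. J. Combin.} 26, 2019.
\bibitem[Tro]{Tro} V.~I. Trofimov. Automorphisms of graphs and a characterization of lattices. \emph{Math. USSR-Izv.} 22, 1984.
\end{thebibliography}

\end{document}
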